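\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\calK{\mathcal{K}}
\def\calF{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}

\title{On packing polynomials and the Fueter--P\'olya conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\in\Q[x,y]$ map $\N^2$ bijectively onto $\N$. We show that, unless $P$ is one of Cantor's two quadratic polynomials, some surface $P(x,y)=a+s^m$ is of general type and has a Zariski dense set of integer points. We obtain such a surface also from any polynomial with $P(\Z^2)=\N$.

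Hence the Bombieri--Lang conjecture for surfaces over $\Q$, of which proofs have recently been announced, yields the Fueter--P\'olya conjecture in all degrees, and a negative answer to the question of Lew and Poonen on polynomials that represent exactly the non-negative integers.
\end{abstract}

\section{Introduction}

\subsection{Notation and definitions}

\begin{enumerate}[i)]
\item Throughout, $\N=\{0,1,2,\dots\}$. A \emph{curve} is the zero set of a non-zero element of $\Q[x,y]$. An \emph{automorphism} is a polynomial automorphism of the affine plane over $\Q$.
\item A \emph{rational sector} is a set $\{z\in\Z^2 : u(z)\geq0,\ v(z)\geq0\}$, where $u,v$ are independent linear forms with rational coefficients. A \emph{packing polynomial} on it is a polynomial that maps it bijectively onto $\N$. By interpolation, a packing polynomial has rational coefficients.
\item A non-constant $P\in\Q[x,y]$ is \emph{composite} if $P=h(Q)$ with $Q\in\Q[x,y]$, $h\in\Q[t]$ and $\deg h\geq2$. If $P$ is not composite, then for all but finitely many $t\in\C$ the fibre $P=t$ is smooth and irreducible over $\C$ (Bertini--Krull; see \cite{BDN}), with a geometric genus independent of $t$. We call this number the \emph{genus} of $P$.
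\end{enumerate}

\subsection{The problem}

Enumerating $\N^2$ along its diagonals gives the two Cantor polynomials
\begin{equation}\label{cantor}
\frac{(x+y)(x+y+1)}{2}+x \qquad\text{and}\qquad \frac{(x+y)(x+y+1)}{2}+y .
\end{equation}
In 1923, Fueter and P\'olya \cite{FP} proved that there is no other quadratic packing polynomial on $\N^2$. The Fueter--P\'olya conjecture asserts that there is no other one of any degree. Lew and Rosenberg \cite{LR} excluded degrees $3$ and $4$ in 1978, and Vsemirnov \cite{Vs} gave elementary proofs in degree $2$; see \cite{Nat2} for an account. Nathanson \cite{Nat1} asked whether some rational sector has a packing polynomial of degree greater than $2$. The quadratic ones are studied in \cite{Stanton,Brandt}.

A related question, due to Lew \cite{Lew} and Poonen \cite{Poonen}, is whether some $P\in\Q[x,y]$ satisfies $P(\Z^2)=\N$. Xiao and Yamagishi \cite{XY} answered it negatively in degree $4$, and degree $6$ is treated in a preprint of Xiao \cite{XiaoS}.

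The common difficulty is that a polynomial may take small values at very large integer points. For example, $(y^2-x^3)^4-y$ could do so at points extremely close to the cubic $y^2=x^3$. We control such points by means of the following statement, the Bombieri--Lang conjecture for surfaces over $\Q$.

\begin{quote}
(BL)\quad \emph{The rational points of a geometrically irreducible surface of general type over $\Q$ are not Zariski dense.}
\end{quote}

Two proofs of the Bombieri--Lang conjecture in every dimension have recently been announced, one by Alp\"oge with an anonymous collaborator and one by OpenAI; see the account in \cite{Entire} and the statement in \cite[Corollary 2.2]{Distance}. We have not checked these proofs, so we display (BL) as a hypothesis. Every other result that we quote is classical.

\begin{theo}\label{packing}
Assume {\rm (BL)}. Then every packing polynomial on a rational sector has degree $2$. In particular, the polynomials \eqref{cantor} are the only polynomial bijections from $\N^2$ onto $\N$.
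\end{theo}

\begin{theo}\label{values}
Assume {\rm (BL)}. If $P\in\Q[x,y]$ is bounded below on $\Z^2$, then $P(\Z^2)$ contains no infinite arithmetic progression. In particular, no $P\in\Q[x,y]$ satisfies $P(\Z^2)=\N$.
\end{theo}

Both theorems come from an unconditional statement.

\begin{prop}\label{key}
Let $P\in\Q[x,y]$. Assume either that $P$ is a packing polynomial of degree other than $2$ on a rational sector, or that $P(\Z^2)$ is bounded below and contains $\N$. Then $P$ is not composite, its genus is at least $2$, and there are positive integers $a,m$ such that the surface
\[
Y_{a,m}:\quad P(x,y)=a+s^m
\]
is geometrically irreducible, is of general type, and has a Zariski dense set of integer points.
\end{prop}

The closest earlier work is Bresciani's theorem \cite{Bres} that the Bombieri--Lang conjecture excludes polynomial bijections $\Q^2\to\Q$. It completes a strategy of Tao, which is described there. We take two ideas from it: to reach a surface of general type by a base change, and to glue sections defined over power maps of coprime degrees. With integer points the base change must be polynomial, so it is ramified at infinity and needs its own proof of general type. Moreover, the base change gives nothing in genus $0$ and $1$, and these genera occur in arbitrarily large degree.

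The proof is divided into four steps.
\begin{itemize}
\item We count integer points near an algebraic branch, using finite differences and Runge's method.
\item We show that a counterexample has no polynomial section, so that almost all of its values in $\N$ are taken outside any given curve.
\item We put a counterexample of genus at most $1$ in a normal form, and rule it out.
\item In genus at least $2$, we show that the surfaces $Y_{a,m}$ are of general type, and that the non-density of their integer points is contradictory.
\end{itemize}

\section{Integer points near an algebraic branch}

\subsection{Notation}

\begin{enumerate}[i)]
\item A \emph{series} is a Puiseux series $\phi=\sum_{j\leq j_0}c_jx^{j/N}$ with algebraic coefficients that converges for large $|x|$. Its \emph{degree} is the largest exponent that occurs, and $\deg 0=-\infty$. We evaluate it at real $x$ with $\arg x\in\{0,\pi\}$.
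\item A series $\phi$ is \emph{almost polynomial} if $\deg(\phi-q)<0$ for some $q\in\Q[x]$.
\item The \emph{conjugates} of $\phi$ are obtained by \emph{monodromy}, that is by $x^{1/N}\mapsto\zeta x^{1/N}$ with $\zeta^N=1$, and by Galois conjugation of the coefficients.
\item $\calK$ is the field of series with rational coefficients and integer exponents. By Puiseux's theorem, the roots of a polynomial of $\calK[y]$ are series, and conjugation permutes them. The \emph{roots} of an element of $\Q[x,y]$ are its roots as an element of $\calK[y]$.
\end{enumerate}

\subsection{Series with many nearly integral values}

Taking iterated differences of a series with integral values goes back to Hilbert \cite{Hilbert}; see also \cite[Proposition 6]{dSP} for a first-order version. We need a quantitative form which allows an error.

\begin{lemma}\label{near}
Let $\phi$ be a series that is not almost polynomial, and let $\beta>0$. There is $\eta>0$ such that only $O(T^{1-\eta})$ integers $x$ with $|x|\leq T$ satisfy $\dist(\phi(x),\Z)\leq|x|^{-\beta}$.
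\end{lemma}

\begin{proof}
We may consider positive $x$ only. After subtracting an element of $\Q[x]$, multiplying by its denominator and decreasing $\beta$, we may assume that the leading term $cx^\rho$ of $\phi$ is not in $\Q[x]$ and that $\rho\geq0$. The case $\rho=0$ is clear. Assume $\rho>0$ and put $r=\lceil\rho\rceil$. Decreasing $\beta$ again, we arrange that $\beta<1$, that $\beta<r-\rho$ if $\rho<r$, and that $\phi^{(r)}(x)=r!\,c+O(x^{-\beta})$ if $\rho=r$.

Consider a set $E$ of at least $\delta T$ integers of $[T,2T]$, and a number $L\leq T$ with $\delta L\geq8$. Cut $[T,2T]$ into at most $2T/L$ intervals of length at most $L$. By the Cauchy--Schwarz inequality, at least $|E|\delta L/2$ ordered pairs of elements of $E$ lie in a common interval. At most $|E|\delta L/4$ of these pairs are at distance less than $\delta L/16$. So there is an integer $h$ with
\begin{equation}\label{cube}
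\delta L/16\leq h\leq L\qquad\text{and}\qquad |E\cap(E-h)|\geq\delta^2T/8 .
\end{equation}

Now let $E$ be the set of solutions in $[T,2T]$. By dyadic summation, it suffices to show that $|E|<T^{1-\eta}$ for large $T$. Suppose otherwise. Put $L=T^\alpha$, where $\alpha\in(0,1)$ is chosen below and $2^r\eta<\alpha$. Applying \eqref{cube} $r$ times gives $x,h_1,\dots,h_r$ such that $x+\sum_{j\in J}h_j\in E$ for all $J\subset\{1,\dots,r\}$, and such that $H=h_1\cdots h_r$ satisfies
\[
L^rT^{-2^r\eta}\ll H\leq L^r .
\]
The iterated difference
\[
\Delta=\int_0^{h_1}\!\!\cdots\int_0^{h_r}\phi^{(r)}(x+t_1+\dots+t_r)\,dt_r\cdots dt_1
\]
is a signed sum of $2^r$ values of $\phi$ on $E$. Hence $\dist(\Delta,\Z)\ll T^{-\beta}$.

If $\rho<r$, take $\alpha=(r-\rho-\beta/2)/r$. Then $|\Delta|\asymp HT^{\rho-r}$, so that
\[
T^{-\beta/2-2^r\eta}\ll|\Delta|\ll T^{-\beta/2}.
\]
This is a contradiction when $2^r\eta<\beta/2$.

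If $\rho=r$, then $c$ is algebraic of some degree $d\geq2$. Liouville's inequality gives $H^{1-d}\ll\dist(r!\,cH,\Z)\ll HT^{-\beta}$. This is a contradiction when $\alpha=\beta/(2rd)$.
\end{proof}

The next lemma is a form of Hilbert's irreducibility theorem.

\begin{lemma}\label{hilbert}
Let $Z\subset\A^2\times\A^1$ be an algebraic set of dimension at most $1$, defined over $\Q$. There is a finite set $\calF\subset\Q[s]^2$ such that, for all $s\in\N$ outside a set of density zero, every $z\in\Z^2$ with $(z,s)\in Z$ equals $\gamma(s)$ for some $\gamma\in\calF$.
\end{lemma}

\begin{proof}
For large $s$, the points of $Z$ above $s$ are given by finitely many pairs of series in $s$. A series that is not almost polynomial takes integer values on a set of density zero, by Lemma \ref{near}. If $\deg(\phi-q)<0$ with $q\in\Q[s]$, then for large integers $s$ the condition $\phi(s)\in\Z$ implies $\phi(s)=q(s)$.
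\end{proof}

\subsection{A counting estimate}

We begin with a version of Runge's method \cite{Runge}. Integer points with bounded $x$ lie on a curve, so in this subsection $|x|$ is always large.

\begin{lemma}\label{runge}
Let $G\in\calK[y]$ be monic of degree $e\geq1$, and let $\varepsilon>0$. The integer points with $|G(x,y)|\leq|x|^{-\varepsilon}$ lie on a curve.
\end{lemma}

\begin{proof}
These points satisfy $|y|\leq|x|^A$ for some $A\in\N$. For $0\leq i<N$ and $0\leq j<e$, put $m_{ij}=\lfloor\varepsilon i\rfloor-Aj$. Choose $N$ so large that $\sum m_{ij}>0$. We look for a non-zero
\[
Q=\sum_{i,j}a_{ij}\,y^jG^i\in\Q[x,y],\qquad a_{ij}\in\calK,\quad \deg a_{ij}\leq m_{ij}-1 .
\]
The $y^jG^i$ are monic of degrees $0,1,\dots,Ne-1$. So we may prescribe the polynomial parts of the $a_{ij}$ at will: working downwards in the degree in $y$, the condition $Q\in\Q[x,y]$ then determines their parts of negative degree, uniquely and $\Q$-linearly. A pair with $m_{ij}>0$ provides $m_{ij}$ unknowns, and a pair with $m_{ij}<0$ imposes $-m_{ij}$ linear conditions. Hence $Q$ exists.

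At the points under consideration, $Q(x,y)=O(1/|x|)$. These values have bounded denominators, so they vanish for large $|x|$.
\end{proof}

\begin{prop}\label{count}
Let $G\in\calK[y]$ be monic of degree $e\geq1$, and let $\nu\geq1$ satisfy $e\nu>1$. For every $\delta>0$ there is a curve $C$ such that, for all large $X$, at most $\delta X$ integer points outside $C$ satisfy
\[
|x|^\nu\,|G(x,y)|\leq X .
\]
\end{prop}

\begin{proof}
For a given $x$, the integer $y$ is within $(X/|x|^\nu)^{1/e}$ of a root of $G$. The number of possible $y$ is therefore at most
\begin{equation}\label{vertical}
e\bigl(1+2(X/|x|^\nu)^{1/e}\bigr).
\end{equation}

\noindent$\bullet$ \textbf{Case 1: $\nu>1$.} By Lemma \ref{runge} with $\varepsilon=(\nu-1)/2$, the solutions outside a curve satisfy $|x|\leq X^{2/(\nu+1)}=o(X)$. Add to this curve the vertical lines through the integers $|x|\leq x_0$. Since $w^{1/e}\leq1+w$ for $w\geq0$, the number of remaining solutions is at most $o(X)+2eX\sum_{|x|>x_0}|x|^{-\nu}$. It suffices to take $x_0$ large.

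\noindent$\bullet$ \textbf{Case 2: $\nu=1$ and $e\geq2$.} Let $0<\tau<1$. By \eqref{vertical}, there are $O_e(\sqrt\tau X)$ solutions with $|x|\leq\tau X$. Fix $\tau$ so that this is at most $\delta X/2$. The other solutions satisfy $|G(x,y)|\leq1/\tau$. We sort them according to the root $\phi$ of $G$ that is nearest to $y$, and note that $y-\phi(x)$ is bounded.

If $\deg(\phi-q)\leq0$ for some $q\in\Q[x]$, then $y-q(x)$ takes finitely many values. These solutions lie on a curve.

Otherwise $\phi$ has a conjugate $\tilde\phi$ with $\rho=\deg(\phi-\tilde\phi)>0$. Then $|y-\tilde\phi(x)|\gg|x|^\rho$, and so $|y-\phi(x)|^{e-1}\ll|x|^{-\rho}$. By Lemma \ref{near}, there are $O(T^{1-\eta})$ such points with $|x|\leq T$, for some $\eta\in(0,1)$. By Lemma \ref{runge}, the solutions outside a curve satisfy $|x|^{1-\eta/2}\leq X$. Their number is thus $o(X)$.
\end{proof}

\section{Admissible pairs and sections}

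\subsection{Definition}

We shall repeatedly use the following \emph{periodicity}. If $Q$ is a polynomial over $\Q$ in $r$ variables and $D,M$ are positive integers, then there is a positive integer $M'$ such that $Q(z+M'w)-Q(z)\in M\Z$ for all $z\in\frac1D\Z^r$ and $w\in\Z^r$.

A \emph{grid} is a non-empty finite union of cosets of $M\Z^2$ in $\Q^2$, for some positive integer $M$. The image of a grid under an automorphism has bounded denominators. By periodicity of the inverse automorphism, it is again a grid.

\begin{Def}
Let $P\in\Q[x,y]$, let $\Gamma$ be a grid, and let $\Lambda\subset\Gamma$. The pair $(P,\Lambda)$ is \emph{admissible} if it is of one of the following types.
\begin{itemize}
\item Type I: $\Lambda=\{z\in\Gamma: u(z)\geq0,\ v(z)\geq0\}$ for an automorphism $(u,v)$, and $P$ maps $\Lambda$ bijectively onto $\N$.
\item Type II: $\Lambda=\Gamma$, and $P(\Lambda)$ is bounded below and contains $\N$.
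\end{itemize}
A \emph{section} is an element $\sigma\in\Q[t]^2$ such that $P(\sigma(t))=t$ identically and $\sigma(t)\in\Lambda$ for infinitely many $t\in\N$.
\end{Def}

These notions are invariant under automorphisms. After every change of coordinates we tacitly apply a dilation, so that $\Gamma\subset\Z^2$. For $\gamma\in\Q[s]^2$, the set $\{s\in\Z:\gamma(s)\in\Gamma\}$ is periodic. Hence $\{s\in\N:\gamma(s)\in\Lambda\}$ is eventually periodic.

\subsection{First properties}

\begin{lemma}\label{nosection}
Let $(P,\Lambda)$ be admissible. Then $P$ is not composite, there is no section, and for every curve $C$
\begin{equation}\label{many}
\#\{z\in\Lambda\smallsetminus C:\ 0\leq P(z)\leq X\}\geq(1+o(1))X .
\end{equation}
\end{lemma}

\begin{proof}
On a grid, a composite polynomial takes $O(\sqrt X)$ values in $[0,X]$. So $P$ is not composite.

Let $\sigma$ be a section. In type II, periodicity gives integers $t\to-\infty$ with $\sigma(t)\in\Lambda$, which is impossible. In type I, we have $\sigma(t)\in\Lambda$ for all $t$ in some progression $t_0+M\N$. The set of $z\in\Lambda$ with $P(z)\equiv t_0\pmod M$ is Zariski dense, because in the coordinates $(u,v)$ it contains $\sigma(t_0)+M'\N^2$ for a suitable $M'$. Since $P$ is injective on $\Lambda$, all but finitely many of these points satisfy $z=\sigma(P(z))$. They therefore lie on a curve, a contradiction.

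Finally, apply Lemma \ref{hilbert} to $\{(z,P(z)):z\in C\}$. An element $\gamma\in\calF$ such that $\gamma(t)\in\Lambda$ and $P(\gamma(t))=t$ for infinitely many $t\in\N$ would be a section. Hence $P(\Lambda\cap C)\cap\N$ has density zero, and \eqref{many} follows.
\end{proof}

The congruence argument in the next proof is the one used in \cite{Vs}.

\begin{lemma}\label{conic}
If $(P,\Lambda)$ is admissible, then $P$ is not a polynomial of degree $2$ with non-degenerate quadratic part.
\end{lemma}

\begin{proof}
Otherwise, after an affine change of coordinates, $P=c_1N+c_0$, where $N=xy$ or $N=x^2-Dy^2$ with $D$ a non-square integer. Then $P=t$ means $N=At+B$, where $A\neq0$ and $B$ are integers.

Let $N=xy$ and $d=\gcd(A,B)$. By Dirichlet's theorem, $|At+B|/d$ is prime for infinitely many $t\in\N$. The corresponding points satisfy $0<|x|\leq d$ or $0<|y|\leq d$. Infinitely many of them lie on one line parallel to an axis, and this line gives a section, contrary to Lemma \ref{nosection}.

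Let $N=x^2-Dy^2$. Choose a prime $p\nmid A$ modulo which $D$ is not a square, and $t\in\N$ with $At+B\equiv p\pmod{p^2}$. Then $N$ does not represent $At+B$, a contradiction.
\end{proof}

\section{The case of genus at most $1$}

\begin{prop}\label{low}
Let $(P,\Lambda)$ be admissible, with $P$ of genus at most $1$. Then $(P,\Lambda)$ is of type I, and $P$ has degree $2$ as a polynomial in $u$ and $v$.
\end{prop}

The proof occupies this section. Using an automorphism, we choose coordinates in which $n=\deg_yP$ is as small as possible.

\subsection{The case $n=0$}

As $P$ is not composite, we may assume that $P=x$. Type II is then impossible. In type I, for every $x\in\N$ there is exactly one point $(x,y_x)\in\Lambda$.

Let $\Gamma$ be invariant under $M\Z^2$, and let $J_x$ be the connected component of $y_x$ in $\{y\in\R: u(x,y)\geq0,\ v(x,y)\geq0\}$. It contains neither of the numbers $y_x\pm M$, so it is a compact interval of length less than $2M$. For large $x$ the zeros of $uv$ in $y$ are simple, so $J_x$ is not a single point.

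The endpoints of $J_x$ lie on the sets $\{u=0,\ v\geq0\}$ and $\{v=0,\ u\geq0\}$. On the first set $x$ is a polynomial in $v$, of degree $n_1$ say. On the second it is a polynomial in $u$, of degree $n_2$. Each large value of $x$ is thus taken at most once on each set. Consequently there is one endpoint on each set, $n_1,n_2\geq1$, and the endpoints are $\phi(x)$ and $\psi(x)$ for a root $\phi$ of $u$ and a root $\psi$ of $v$. We have $\deg(\phi-\psi)\leq0$.

If $\deg(\phi-\psi)<0$, then $\phi$ is almost polynomial by Lemma \ref{near}. Then $y_x=q(x)$ for some $q\in\Q[x]$ and all large $x$, which gives a section. Therefore $\phi$ and $\psi$ have the same part $\pi$ with positive exponents, and different constant terms.

The curve $v=0$ is an affine line on which $x$ is a polynomial of degree $n_2$. Hence $v$ has degree $n_2$ in $y$, its leading coefficient is constant, and monodromy permutes its roots transitively. The same holds for $u$, with $n_1$. Let $\pi=\pi_1,\dots,\pi_m$ be the distinct images of $\pi$ under monodromy. Their exponents lie in $\frac1m\Z$, and $m$ divides $n_1$ and $n_2$. Each $\pi_l$ belongs to $n_2/m$ roots of $v$, and all the roots of $v$ have the same constant term. Computing the degree of $v$ along $\phi$ in two ways, we get
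\[
\frac1{n_1}=\deg v(x,\phi)=\frac{n_2}{m}\sum_{l=2}^m\deg(\pi-\pi_l).
\]
Thus $m\geq2$. Every term of the sum is at least $1/m$, so
\[
1\geq\frac{n_1n_2}{m^2}(m-1).
\]
It follows that $m=n_1=n_2=2$.

The degree of $P$ in $(u,v)$ is the number of points in which a general line $\alpha u+\beta v=1$ meets the curve $x=0$. This number is at most $2$, since $u$ and $v$ have degree $2$ in $y$. The degree is also at least $n_1=2$. This proves Proposition \ref{low} when $n=0$.

From now on we assume $n\geq1$, and we seek a contradiction.

\subsection{Reduction to a power of an irreducible form}

Write $P=p_0(x)y^n+p_1(x)y^{n-1}+\dots+p_n(x)$.

Suppose first that $\nu=\deg p_0\geq1$. Then $|P|\gg|x|^\nu|G|$ for large $|x|$, where $G=P/p_0\in\calK[y]$. If $n\nu>1$, Proposition \ref{count} contradicts \eqref{many}. If $n=\nu=1$, then $P=p_0(x)(y+q(x))+c$ with $q\in\Q[x]$ and $c\in\Q$. An automorphism turns $P$ into $xy+c$, which contradicts Lemma \ref{conic}.

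So $p_0$ is constant. Then $n\geq2$, for otherwise $(P,x)$ would be an automorphism and the minimal $n$ would be $0$. Translating $y$ by a polynomial in $x$, we assume that $p_1=0$.

Let $\mu$ be the largest degree of a root of $P$. If $\mu<1$, then $\deg p_j<j$ for $j\geq1$, and exchanging $x$ and $y$ would decrease $n$. Hence $\mu\geq1$. Give $x$ and $y$ the weights $1$ and $\mu$, and denote by $Q^+$ the part of highest weight of a polynomial $Q$. Then
\[
P^+=p_0\prod_{i=1}^n(y-\theta_ix^\mu),
\]
where $\theta_i$ is the coefficient of $x^\mu$ in the $i$-th root. The $\theta_i$ have sum zero and are not all zero, so they are not all equal.

Suppose that $P^+=p_0F_1F_2$, with $F_1,F_2\in\Q[x,y]$ coprime and monic in $y$ of degrees $e_1,e_2\geq1$. This divides the roots of $P$ into two sets, each stable under conjugation. Hence $P=p_0G_1G_2$, with $G_j\in\calK[y]$ monic of degree $e_j$. A root of $G_1$ and a root of $G_2$ are at distance $\gg|x|^\mu$. Therefore every point with large $|x|$ satisfies
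\[
|P|\gg|x|^{\mu e_2}|G_1|\qquad\text{or}\qquad|P|\gg|x|^{\mu e_1}|G_2| .
\]
If $\mu e_1e_2>1$, Proposition \ref{count} contradicts \eqref{many}. If $\mu e_1e_2=1$, then $P$ is excluded by Lemma \ref{conic}.

We are left with
\begin{equation}\label{normal}
P^+=p_0F^k,\qquad n=kb,\qquad b\geq2,\qquad\mu\geq1,
\end{equation}
where $F$ is irreducible over $\Q$ and monic of degree $b$ in $y$. The $b$ roots of $F(1,y)$ are distinct and non-zero.

\subsection{Use of the genus}

\begin{lemma}\label{genus}
In \eqref{normal}, either $k=1$, or $k=b=2$ and $\mu=1$.
\end{lemma}

\begin{proof}
Choose $t\in\Q$ such that the fibre $C_t=\{P=t\}$ is smooth, irreducible over $\C$ and of genus at most $1$, and such that $\deg(P(x,\psi)-t)\geq0$ for every root $\psi$ of $\partial_yP$. Only finitely many $t$ are excluded. Let $\phi_1,\dots,\phi_n$ be the roots of $P-t$, and put
\[
d_{ij}=\deg(\phi_i-\phi_j),\qquad\kappa_i=\sum_{j\neq i}d_{ij}=\deg\partial_yP(x,\phi_i).
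\]

\noindent$\bullet$ \emph{We have $d_{ij}\geq-\kappa_i$ for $j\neq i$.} Let $\rho=\min_{j\neq i}d_{ij}$. Then
\[
P(x,\phi_i+\xi x^\rho)-t=x^{\kappa_i+\rho}\bigl(R(\xi)+o(1)\bigr)
\]
coefficientwise in $\xi$, where $R$ is a polynomial of degree at least $2$. Since $R'$ has a zero, $\partial_yP$ has a root $\psi$ with $\deg(\psi-\phi_i)\leq\rho$. Hence $0\leq\deg(P(x,\psi)-t)\leq\kappa_i+\rho$, as claimed.

Define the \emph{block} of $i$ by $B_i=\{j:d_{ij}\leq-\kappa_i\}$; it contains $i$. For every set $I$ of indices containing $i$, the claim gives
\begin{equation}\label{ineq}
|I|\,\kappa_i\geq\sum_{j\notin I}d_{ij},\qquad\text{with equality if and only if } I\subset B_i .
\end{equation}
Let $j\in B_i$ with $j\neq i$. The ultrametric inequality gives $\kappa_j\leq\kappa_i$, and $-\kappa_j\leq d_{ij}=-\kappa_i$ gives the reverse inequality. Hence $B_j=B_i$, and the blocks form a partition.

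\noindent$\bullet$ \emph{The blocks cannot all have the same size $h\geq2$.} Suppose that they do. Let $U\in\Q[x,y]$ be the polynomial part of the expansion of $f=((P-t)/p_0)^{1/h}$ at $y=\infty$. It is monic of degree $n/h$ in $y$.

For large $x>0$, surround the roots in each block $B_i$ by a circle of radius $Ax^{-\kappa_i}$. We take the constant $A$ so large that these roots lie within half that distance of the centre. The discs are disjoint and each contains $h$ roots, so $f$ is single-valued outside them. By the equality case of \eqref{ineq}, $f=O(1)$ on the circles. Now
\[
U(x,\phi_l(x))=\frac1{2\pi i}\oint\frac{f(x,y)}{y-\phi_l(x)}\,dy
\]
over a large circle. Moving the contour to the small circles shows that $U(x,\phi_l(x))=O(1)$ for every $l$. So $U$ has no pole on the completion of $C_t$, and is constant on $C_t$. This is impossible, since $0<n/h<n$.

\noindent$\bullet$ \emph{If $k\geq2$, then $b=2$ and $\mu=1$.} The roots form $b$ \emph{clusters}, each made of $k$ roots with the same leading term. Conjugation permutes the clusters transitively. So the largest value $\lambda<\mu$ of $d_{ij}$ inside a cluster is the same for all clusters. Put $\tau=\lambda+(b-1)\mu$. For every $i$,
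\[
0\leq\kappa_i+\lambda\leq k(b-1)\mu+k\lambda=k\tau .
\]
If $\tau=0$, then $\kappa_i=-\lambda$ and the blocks are the clusters, which has been excluded. Hence $\tau>0$.

Let $I_i=\{j:d_{ij}<\lambda\}$ and $k_i=|I_i|<k$. For $I=I_i$, the right-hand side of \eqref{ineq} is $k(b-1)\mu+(k-k_i)\lambda$. Thus
\begin{equation}\label{kappa}
\kappa_i\geq(b-1)\mu+\frac{k-k_i}{k_i}\,\tau>(b-1)\mu .
\end{equation}
Let $e_i$ be the ramification index of $\phi_i$. Both $e_i\kappa_i$ and $e_i\mu$ are integers. The form $dx/\partial_yP$ has neither zero nor pole on $C_t$. Its order at the place defined by $\phi_i$ is
\[
e_i(\kappa_i-1)-1\geq e_i\bigl((b-1)\mu-1\bigr)\geq0 .
\]
The genus is at most $1$, so all these orders vanish. Therefore $b=2$, $\mu=1$, and $e_i(\kappa_i-1)=1$ for all $i$.

\noindent$\bullet$ \emph{If $k\geq2$, then $k=2$.} Fix a cluster, and let $\xi_i$ be the coefficient of $x^\lambda$ in $\phi_i$. Inside the cluster the $\xi_i$ are not all equal, and $I_i=\{j:\xi_j=\xi_i\}$. Let $q$ be the denominator of $\lambda$. Since $\mu=1$, monodromy preserves the cluster. So the multiset of the $\xi_i$ is invariant under the $q$-th roots of unity.

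If $q=1$ or $\xi_i\neq0$, then $e_i\tau$ is a positive integer, and \eqref{kappa} gives
\[
1=e_i(\kappa_i-1)\geq\frac{k-k_i}{k_i}\,e_i\tau\geq\frac{k-k_i}{k_i}.
\]
So $k_i\geq k/2$ for such $i$. Whether $q=1$ or $q\geq2$, this applies to at least two different sets $I_i$. These two sets therefore fill the cluster and have size $k/2$, and the first inequality of \eqref{kappa} is an equality. By \eqref{ineq}, $I_i\subset B_i$. Also $\kappa_i+\lambda=2\tau>0$, so $B_i\subset I_i$. All blocks thus have size $k/2$, and hence $k=2$.
\end{proof}

\subsection{End of the proof of Proposition \ref{low}}

For $z=(x,y)\neq0$, put $\|z\|=|x|+|y|^{1/\mu}$ and $\hat z=(x/\|z\|,\,y/\|z\|^\mu)$. A polynomial $Q$ of weighted degree $d$ satisfies $Q(z)=\|z\|^d(Q^+(\hat z)+o(1))$ as $z\to\infty$. Every real point $w$ with $\|w\|=1$ is a limit of points $\hat z$ with $z\to\infty$ in $\Gamma$. Call $w$ an \emph{end} if $F(w)=0$ and $w$ is such a limit with $z\in\Lambda$.

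Suppose that there is no end. Then $|P(z)|\gg\|z\|^{n\mu}$ for large $z\in\Lambda$. The left-hand side of \eqref{many} is then $O(X^{(1+\mu)/(n\mu)})$, which forces $n=2$ and $\mu=1$. This contradicts Lemma \ref{conic}. So there is an end $w$.

We claim that $\Lambda$ contains every large $z\in\Gamma$ with $\hat z$ close to $w$. Only type I needs a proof. There $u^+(w)\geq0$ and $v^+(w)\geq0$, and it suffices to show that neither vanishes.

Suppose that $u^+(w)=0$. Two coprime weighted forms have no common zero other than the origin, so $F$ divides $u^+$. Hence $u$ has a root with leading term $\theta x^\mu$, where $F(1,\theta)=0$. The curve $u=0$ is the image of a closed embedding $s\mapsto(x(s),y(s))$ of the line, defined over $\Q$, and $\mu=\deg y(s)/\deg x(s)$. By the Abhyankar--Moh theorem \cite{AM}, one of these two degrees divides the other. As $\mu\geq1$, we get $\mu\in\N$, and then $\theta=\lim y(s)/x(s)^\mu\in\Q$. This contradicts the irreducibility of $F$. The same argument applies to $v$, and the claim follows.

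Since $P$ is bounded below on $\Lambda$, we have $P^+\geq0$ near $w$. But $F$ changes sign at $w$. So $k$ is even and $p_0>0$. By Lemma \ref{genus}, $k=b=2$ and $\mu=1$. Completing the square, we write
\[
P=p_0(U^2+W),\qquad U=y^2+\frac{p_2}{2p_0},\qquad U^+=F,\qquad\deg_yW\leq1,\qquad\deg W\leq3 .
\]
The polynomial $W$ is not constant, because $P$ is not composite. Since $F$ does not divide $W^+$, we have $W^+(w)\neq0$.

The form $F$ is indefinite and irreducible, and $U(z)=F(z-z_0)+c$ for some $z_0\in\Q^2$. Pell's equation gives a matrix $A\in\mathrm{SL}_2(\Z)$ which preserves $F$ and has $w$ as an eigenvector, with eigenvalue greater than $1$. After replacing $A$ by a power, the map $z\mapsto z_0+A(z-z_0)$ preserves $\Gamma$. The orbit of a suitable point of $\Gamma$ tends to infinity in the direction $w$, and $U$ is constant on it. This orbit eventually lies in $\Lambda$, so $W^+(w)>0$.

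This holds for every end. Along sequences in $\Lambda$ whose directions stay away from the ends, $U^2\gg\|z\|^4$. Therefore
\[
P(z)\gg U(z)^2+\|z\|\qquad\text{for all large } z\in\Lambda .
\]
A point of $\Lambda$ with $P\leq X$ thus satisfies $|x|\ll X$ and $|U|\ll X^{1/2}$. Outside finitely many vertical lines, $y$ is within $O(X^{1/2}/|x|)$ of a root of $U$. There are $O(X^{2/3})$ such points with $|x|\leq X^{2/3}$. For the others, the distance is $O(|x|^{-1/4})$. The roots of $U$ have irrational leading coefficients, so Lemma \ref{near} shows that there are $o(X)$ of these points. This contradicts \eqref{many}, and Proposition \ref{low} is proved. \qed

\section{Proofs of Proposition \ref{key} and of Theorems \ref{packing} and \ref{values}}

We use three classical facts about complex surfaces.
\begin{enumerate}[i)]
\item Let $S\to B$ be a relatively minimal fibration of a smooth projective surface in curves of genus $g\geq2$, with at least one singular fibre. Then $K_{S/B}$ is nef and $K_{S/B}^2>0$, so $K_{S/B}$ is big. Nefness is Arakelov's theorem \cite{Ar}. Positivity follows from Xiao's inequality $K_{S/B}^2\geq(4-4/g)\chi$ \cite{XiaoG} and Noether's formula $12\chi=K_{S/B}^2+e$. Here $\chi$ is the degree of the Hodge bundle and $e>0$ is the contribution of the singular fibres to the Euler number.
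\item Any given fibre becomes semistable after a base change with a suitable ramification index at that point \cite[III.10]{BHPV}.
\item The logarithmic Kodaira dimension is invariant under finite \'etale covers, and logarithmic forms pull back to logarithmic forms \cite[Chapter 11]{Iitaka}.
\end{enumerate}

\begin{lemma}\label{generaltype}
Let $P$ be a non-composite polynomial of genus at least $2$. For all but finitely many $a\in\Q$, the surface $Y_{a,m}$ is geometrically irreducible and of general type for all large $m$.
\end{lemma}

\begin{proof}
We work over $\C$. Extend $P$ to a morphism from a smooth compactification of $\A^2$ to $\PP^1$, and let $f:S\to\PP^1$ be its relatively minimal model. Before the contractions, the preimage of $\A^1$ contains $\A^2$ as a dense Zariski open set, so it is simply connected. Hence $f^{-1}(\A^1)$ is simply connected. If $f$ were smooth over $\A^1$, this set would have the homotopy type of a curve of genus at least $2$. So $f$ has a singular fibre over $\A^1$.

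Take $a$ such that $f^{-1}(a)$ is smooth and $P-a$ is irreducible. Then $Y_{a,m}$ is irreducible by Eisenstein's criterion. Put $S^\circ=f^{-1}(\A^1\smallsetminus\{a\})$. Its pull-back $S_m^\circ$ by $t=a+s^m$ is a finite \'etale cover of $S^\circ$, birational to $Y_{a,m}$.

By ii), for some $m_0$ the relatively minimal completion of $S_{m_0}^\circ$ over the $s$-line has a semistable fibre at $\infty$. Its fibre at $0$ is smooth. The boundary is thus a reduced normal crossing divisor made of two fibres, and the logarithmic canonical class equals the relative canonical class. This class is big by i), since the singular fibre of $f$ persists. So $S_{m_0}^\circ$ is of logarithmic general type. By iii), so is $S^\circ$.

Let $(\bar S,D)$ be a smooth completion of $S^\circ$ over $\PP^1$ with simple normal crossing boundary, and let $\Phi$ be the class of a fibre. Since $K_{\bar S}+D$ is big, so is $K_{\bar S}+D-\frac2m\Phi$ for large $m$. Choose a similar completion $(\bar S_m,D_m)$ of $S_m^\circ$ over the $s$-line, with a morphism $\varpi:\bar S_m\to\bar S$ extending the cover. By iii), the class $K_{\bar S_m}+D_m-\varpi^*(K_{\bar S}+D)$ is effective. Moreover $D_m$ is at most the sum of the fibres over $s=0$ and $s=\infty$, whose class is $\frac2m\varpi^*\Phi$. Hence $K_{\bar S_m}$ is the sum of the big class $\varpi^*(K_{\bar S}+D-\frac2m\Phi)$ and an effective class, and it is big.
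\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Lambda$ be the sector in the first case and $\Z^2$ in the second, so that $(P,\Lambda)$ is admissible. By Lemma \ref{nosection} and Proposition \ref{low}, $P$ is not composite and has genus at least $2$. Fix a positive integer $a$ to which Lemma \ref{generaltype} applies. Suppose that, for every large $m$, the integer points of $Y_{a,m}$ are not Zariski dense.

Apply Lemma \ref{hilbert} to their Zariski closure. Let $\calF_m$ consist of those elements $\gamma$ of the resulting finite set for which $P(\gamma(s))=a+s^m$ identically; the others satisfy this equation for finitely many $s$ only. For every $s\in\N$, the value $a+s^m$ is taken on $\Lambda$. Hence the set
\[
\{s\in\N:\ \gamma(s)\in\Lambda\text{ for some }\gamma\in\calF_m\}
\]
has density one. It is eventually periodic, so it contains every large integer.

\noindent$\bullet$ \textbf{Case 1: $(P,\Lambda)$ is of type II.} Take $m$ odd. By periodicity, some $\gamma\in\calF_m$ satisfies $\gamma(s)\in\Z^2$ for a sequence of integers $s\to-\infty$. Then $P(\gamma(s))\to-\infty$, a contradiction.

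\noindent$\bullet$ \textbf{Case 2: $(P,\Lambda)$ is of type I.} Take large coprime integers $m$ and $l$. For every large integer $s$, there are $\gamma_1\in\calF_m$ and $\gamma_2\in\calF_l$ such that $\gamma_1(s^l)$ and $\gamma_2(s^m)$ belong to $\Lambda$. At both points $P$ takes the value $a+s^{ml}$, so they are equal. One pair $(\gamma_1,\gamma_2)$ occurs for infinitely many $s$, and for this pair
\[
\gamma_1(s^l)=\gamma_2(s^m)
\]
identically. Every exponent of $s$ in this identity is divisible by $l$ and by $m$. So both sides equal $\sigma(a+s^{ml})$ for some $\sigma\in\Q[t]^2$. Then $\sigma$ is a section, which contradicts Lemma \ref{nosection}.

Hence the integer points of $Y_{a,m}$ are Zariski dense for infinitely many $m$, and Lemma \ref{generaltype} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{packing} and \ref{values}]
The conclusion of Proposition \ref{key} contradicts (BL). So every packing polynomial on a rational sector has degree $2$. On $\N^2$, it is one of the polynomials \eqref{cantor} by the theorem of Fueter and P\'olya \cite{FP}.

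Now let $P$ be bounded below on $\Z^2$, and suppose that $P(\Z^2)$ contains $c+d\N$ with $d\neq0$. Then $c,d\in\Q$ and $d>0$. Proposition \ref{key} applies to $(P-c)/d$, and again contradicts (BL).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S. S. Abhyankar, T. T. Moh, Embeddings of the line in the plane, \emph{J. Reine Angew. Math.} 276 (1975).

\bibitem{Ar} S. Ju. Arakelov, Families of algebraic curves with fixed degeneracies, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 35 (1971).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{BDN} A. Bodin, P. D\`ebes, S. Najib, Indecomposable polynomials and their spectrum, \emph{Acta Arith.} 139 (2009).

\bibitem{Brandt} M. Brandt, Quadratic packing polynomials on sectors of $\R^2$, arXiv:1409.0063.

\bibitem{Bres} G. Bresciani, A higher dimensional Hilbert irreducibility theorem, arXiv:2101.01090.

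\bibitem{FP} R. Fueter, G. P\'olya, Rationale Abz\"ahlung der Gitterpunkte, \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} (1923), 380--386.

\bibitem{Hilbert} D. Hilbert, Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen Coefficienten, \emph{J. Reine Angew. Math.} 110 (1892).

\bibitem{Iitaka} S. Iitaka, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 76, Springer, 1982.

\bibitem{Lew} J. S. Lew, Polynomials in two variables taking distinct integer values at lattice-points, \emph{Amer. Math. Monthly} 88 (1981).

\bibitem{LR} J. S. Lew, A. L. Rosenberg, Polynomial indexing of integer lattice-points I, II, \emph{J. Number Theory} 10 (1978).

\bibitem{Nat1} M. B. Nathanson, Cantor polynomials for semigroup sectors, arXiv:1305.2538.

\bibitem{Nat2} M. B. Nathanson, Cantor polynomials and the Fueter--P\'olya theorem, arXiv:1512.08261.

\bibitem{Poonen} B. Poonen, Polynomial representing all nonnegative integers, MathOverflow question 9731 (2009).

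\bibitem{Runge} C. Runge, Ueber ganzzahlige L\"osungen von Gleichungen zwischen zwei Ver\"anderlichen, \emph{J. Reine Angew. Math.} 100 (1887).

\bibitem{dSP} C. de Seguins Pazzis, On commuting matrices and exponentials, \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem{Stanton} C. Stanton, Packing polynomials on sectors of $\R^2$, \emph{Integers} 14 (2014).

\bibitem{Vs} M. A. Vsemirnov, Two elementary proofs of the Fueter--P\'olya theorem on matching polynomials, \emph{Algebra i Analiz} 13 (2001).

\bibitem{XiaoG} G. Xiao, Fibered algebraic surfaces with low slope, \emph{Math. Ann.} 276 (1987).

\bibitem{XiaoS} S. Y. Xiao, Sextic polynomials in two variables do not represent all non-negative integers, arXiv:2310.20021.

\bibitem{XY} S. Y. Xiao, S. Yamagishi, Quartic polynomials in two variables do not represent all non-negative integers, \emph{J. Eur. Math. Soc.} (2025), doi:10.4171/JEMS/1697.

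\bibitem{Entire} \emph{Entire curves on surfaces of general type}, preprint, arXiv:2612.24584.

\bibitem{Distance} \emph{On rational distance sets in Euclidean space (Erd\H{o}s Problem 212)}, preprint, arXiv:2612.20755.

\end{thebibliography}

\end{document}
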